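\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pfr}{\mathfrak{P}}
\newcommand{\fbf}{\mathbf{f}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
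\numberwithin{equation}{section}

\begin{document}

\title[Theta lifts mod $p$ and sublattices of corank one]{Theta lifts mod $p$ for $(\mathrm{O}_{2n+1},\mathrm{Mp}_{4n})$ and sublattices of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Zhang's theorem that the theta lift from a definite orthogonal group $\mathrm{O}_{2n+1}$ to $\mathrm{Mp}_{4n}$ preserves $p$-primitivity, and we remove two of its hypotheses. Adapting an idea of Kitaoka, we find Fourier coefficients of the lift which involve just one value of the original form. Toric periods and Ratner's theorems are replaced by the classical fact that a primitive positive binary quadratic form represents infinitely many primes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A theta lift is an integral against an explicit kernel, so one may hope that it respects the integral structures on the two groups of a dual pair $(H,G)$. Integrality can often be read off from a formula for the Fourier coefficients. The following question is harder, because the terms in that formula may cancel.

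\begin{question}
If an automorphic form on $H$ is non-zero modulo $p$, is its theta lift to $G$ non-zero modulo $p$?
\end{question}

\subsection{Non-vanishing modulo $p$ of theta lifts}
The arithmetic of theta lifts has been studied for several pairs, among them
\begin{enumerate}
\item $(\GL_2,\mathrm{GO}_B)$, with $B$ an indefinite quaternion algebra, by Prasanna \cite{Prasanna};
\item $(\mathrm{GSO}_B,\mathrm{GSp}_4)$, with $B$ definite, by Hsieh and Namikawa \cite{HN}, who prove the non-vanishing modulo $p$ of Yoshida lifts by means of Bessel periods;
\item $(\mathrm{O}_{2n+1},\mathrm{Mp}_{4n})$ by Zhang \cite{Zhang}, who uses toric periods and extends the equidistribution theorem of Cornut and Vatsal \cite{CV} to groups of higher rank.
\end{enumerate}
This article concerns the third pair. Let $H$ be the orthogonal group of $\diag(\delta_1,\dots,\delta_{2n+1})$, where $n\ge1$ and the $\delta_i$ are positive integers with product $\delta$. Let $\widetilde G$ be the metaplectic cover of $G=\mathrm{Sp}_{4n}$. As in \cite{Zhang}, a finite set of primes $\Sbb$ and exponents $r_\ell$ determine a level $K=K^{(\Sbb)}\subset H(\widehat\Z)$, and a highest weight $\lambda$ of $H$ determines a weight $\tau^\circ$ of $\GL_{2n}$. The definitions are recalled in \S\ref{sec:forms}. Put
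\[
N_\Sbb=\prod_{\ell\in\Sbb}\ell^{2r_\ell},\qquad N=2\delta N_\Sbb .
\]
We use two conditions on the prime $p$, and keep the labels they have in \cite{Zhang}:
\begin{itemize}
\item[\textbf{(C2)}] $p\nmid2\delta$ and $p>\max(n-1,\lambda_1-\lambda_2,\dots,\lambda_{n-1}-\lambda_n,\lambda_n)$;
\item[\textbf{(C3)}] $p\nmid[H(\widehat\Z):K]$.
\end{itemize}

\begin{theorem}\label{main}
Assume \textup{(C2)} and \textup{(C3)}. Let $\phi_\lambda$ be the Bruhat--Schwartz function of \S\ref{sec:phi}, and let $\fbf\in\Acal_{\rho_\lambda}(H,K)$ be $p$-integral.
\begin{enumerate}
\item The lift $\Theta_{\phi_\lambda,\fbf}$ is a holomorphic genuine automorphic form in $\Acal_{\rho_{\tau^\circ}}(\widetilde G,\Gamma_0(2,N),\chi_U^\circ)$. It is $p$-integral, and its Fourier coefficient $a(S)$ vanishes unless $S$ is positive definite.
\item If $\fbf$ is $p$-primitive, then $\Theta_{\phi_\lambda,\fbf}$ is $p$-primitive. More precisely, there is an integer $d\geq1$ such that, for infinitely many primes $q$, some $a(S)$ with $\det S=dq$ is non-zero modulo $\Pfr$.
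\end{enumerate}
\end{theorem}

Part (1) is Proposition \ref{automorphy} together with Theorem \ref{integral}, and part (2) is Theorem \ref{primitive}. The function $\phi_\lambda$ is Zhang's, and Theorem \ref{main} is \cite[Theorem 1.2]{Zhang} with the following changes.

First, part (2) is proved there under two further hypotheses: (C1), that $\dim\rho_\lambda>1$, and (C4), which requires among other things that the products $\delta_1\delta_2\delta_{2i-1}\delta_{2i}$ be squares. We need neither.

Second, part (1) is stated there with the word ``cuspidal'' and with $N_\Sbb$ in place of $N$. We do not prove these two assertions, because they are false in general: Appendix \ref{app} gives counterexamples. The corrections have no bearing on $p$-integrality or $p$-primitivity.

Here is the strategy for part (2). Let $z$ be a rational $(2n+1)\times2n$ matrix with non-singular Gram matrix $S_z$. The coefficient $a(S_z)$ is a sum of values of $\fbf$, weighted by a polynomial in $z$, over a finite set $\Ecal_z/K$. This set parametrizes the lattices with level structure that contain the columns of $z$. In \cite{Zhang} the determinant of $S_z$ is divisible by a high power of an auxiliary prime, and cancellation in the resulting sums is excluded by Ratner's theorems. We choose $z$ so that the sum has only two terms, which are equal. There is then nothing to cancel. The results of \cite{Zhang} on toric periods and toric orbits are neither used nor reproved.

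\subsection{Sublattices of corank one}
The closest precedent for our argument is a theorem of Kitaoka (\cite{Kitaoka}; see also \cite[Chapter 6]{KitaokaBook}). It implies that a positive definite lattice of rank $m$ has a sublattice of rank $m-1$ which is represented by no other class of its genus. Hence the theta series of degree $m-1$ of the classes in a genus are linearly independent. We need a version that keeps track of the level structure and of the position of the sublattice modulo $p$. This is Theorem \ref{isolation}, which we prove from scratch in two steps.
\begin{enumerate}[label=(\alph*)]
\item If a single prime $q\notin\Sbb$ divides $\det S_z$, and divides it once, then $\Ecal_z/K$ is empty or consists of two lattices. They are exchanged by the reflection that fixes $z$.
\item Every lattice contains such a $z$, with prescribed behaviour at $\Sbb$ and at $p$. To find it, we let the normal vector of $z$ vary in a plane. Then $\det S_z$ is a constant times a primitive binary quadratic form.
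\end{enumerate}
The idea of isolating a lattice in this way is Kitaoka's, and (b) is a variant of the approximation lemma of Hsia, Kitaoka and Kneser \cite[Lemma 1.6]{HKK}. What we add is that the method applies to Zhang's lift modulo $p$, together with Lemma \ref{hyperplane}, which handles vector-valued weights.

\subsection*{Outline}
Sections \ref{sec:forms} and \ref{sec:theta} contain the definitions and the standard computation of the Fourier coefficients. Steps (a) and (b) are carried out in \S\ref{sec:corank}, and the main theorem is deduced in \S\ref{sec:modp}. Appendix \ref{app} is not used in the proof.

\subsection*{Notations}
\begin{enumerate}
\item We identify $\C$ with $\C_p$ by a fixed isomorphism. The valuation ring of $\C_p$ is $\Ocal$, with maximal ideal $\Pfr$ and residue field $\kappa$. A bar denotes reduction modulo $\Pfr$.
\item We put $m=2n+1$ and $Q=\diag(\delta_1,\dots,\delta_m)$. The module $U=\Z^m$ carries the form $\langle u,u'\rangle=u^{\mathrm t}Qu'$, and $W^+=\mathrm M_{m,2n}(\Z)$. For a ring $R$ we write $U(R)$ and $W^+(R)$ for the extensions of scalars, and $S_x=x^{\mathrm t}Qx$ for $x\in W^+(R)$.
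\item The dual of a quadratic lattice $L$ is $L^\#$. The determinant of $L$ is that of a Gram matrix.
\end{enumerate}

\section{Automorphic forms}\label{sec:forms}

\subsection{Levels and weights}
The finite set $\Sbb$ contains the primes dividing $2\delta$. The positive integers $r_\ell$ satisfy $r_2\ge2$ and
\begin{equation}\label{rl}
\ord_\ell(\delta_m)+r_\ell>\ord_\ell(\delta_i)\qquad(\ell\in\Sbb,\ 1\le i\le2n).
\end{equation}
For $\ell\in\Sbb$, let $K_\ell$ be the group of elements of $H(\Z_\ell)$ whose last row is congruent to $(0,\dots,0,*)$ modulo $\ell^{r_\ell}$. For $\ell\notin\Sbb$ let $K_\ell=H(\Z_\ell)$. Put $K=\prod_\ell K_\ell$.

Since $-1\in H(\Q)\cap K$, there are no non-zero forms of level $K$ unless $-1$ acts trivially in the weight. So let $\rho_\lambda$ be the irreducible representation of $H=\mathrm{SO}_U\times\{\pm1\}$ which is trivial on $-1$ and has highest weight $\lambda_1\ge\dots\ge\lambda_n\ge0$. With $t$ the number of non-zero $\lambda_i$, define $\tau\in\Z^{2n}$ by
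\begin{equation}\label{tau}
\tau=\begin{cases}
(\lambda_1,\dots,\lambda_t,0,\dots,0)&\text{if $\sum\lambda_i$ is even},\\
(\lambda_1,\dots,\lambda_t,\underbrace{1,\dots,1}_{m-2t},\underbrace{0,\dots,0}_{t-1})&\text{if $\sum\lambda_i$ is odd},
\end{cases}
\end{equation}
and put $\tau^\circ=\tau+(n,\dots,n)$.

We realize the representations on polynomials. Say that a polynomial $P$ in a matrix with $2n$ columns has \emph{type $\tau$} if
\[
P(xb)=b_{11}^{\tau_1}\cdots b_{2n,2n}^{\tau_{2n}}\,P(x)\qquad\text{for all upper triangular }b .
\]
Let $\M_\tau(\C)$ be the space of polynomials of type $\tau$ on $\mathrm M_{2n}(\C)$, with $\rho_\tau(g)F(y)=F(g^{\mathrm t}y)$. This is the irreducible representation of $\GL_{2n}$ of highest weight $\tau$. The same space carries $\rho_{\tau^\circ}=\rho_\tau\otimes\det^n$.

Let $\M_\lambda(\C)$ be the space of polynomials of type $\tau$ on $W^+(\C)$ that are pluri-harmonic, that is, killed by all the operators $\sum_s\delta_s^{-1}\partial^2/\partial x_{si}\partial x_{sj}$. By Kashiwara and Vergne \cite[II.6]{KV}, the action $\rho_\lambda(h)P(x)=P(h^{-1}x)$ on this space is a model of $\rho_\lambda$. For $x\in W^+(\C)$ define
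\[
\Delta_\lambda(x)\colon\M_\lambda(\C)\to\M_\tau(\C),\qquad(\Delta_\lambda(x)P)(y)=P(xy).
\]
The entries of $\Delta_\lambda$ are pluri-harmonic, and
\begin{equation}\label{equiv}
\Delta_\lambda(hxg)=\rho_\tau(g^{\mathrm t})\,\Delta_\lambda(x)\,\rho_\lambda(h)^{-1}\qquad(h\in H(\C),\ g\in\GL_{2n}(\C)).
\end{equation}
These two properties determine $\Delta_\lambda$ up to a scalar. Viewed in $\M_\lambda\otimes\M_\tau$ by the self-duality of $\rho_\lambda$, it is therefore the polynomial used in \cite[\S4.1]{Zhang}.

The lattices $\M_\lambda(\Ocal)$ and $\M_\tau(\Ocal)$ consist of the polynomials with coefficients in $\Ocal$. Clearly $H(\Z_p)$ preserves the first, and
\begin{equation}\label{deltaint}
\Delta_\lambda(x)\,\M_\lambda(\Ocal)\subset\M_\tau(\Ocal)\qquad(x\in W^+(\Ocal)).
\end{equation}

\begin{remark}
In \cite{Zhang} the reduction of $\M_\lambda(\Ocal)$ is taken to be irreducible. When this holds, all $H(\Ocal)$-stable lattices are proportional. It does not follow from (C2): for $n=1$, $\lambda_1=2$, $p=3$ one meets $\mathrm{Sym}^4$ of $\SL_2$ in characteristic $3$. This is why we have specified the lattices. Remark \ref{otherlattices} shows that the proof also works for any lattices with the properties used in \cite{Zhang}.
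\end{remark}

\subsection{Automorphic forms on $H(\A)$ and $\widetilde G(\A)$}

\begin{definition}
The space $\Acal_{\rho_\lambda}(H,K)$ consists of the maps $\fbf\colon H(\A_f)\to\M_\lambda(\C)$ with
\[
\fbf(\gamma hk)=\rho_\lambda(\gamma)\fbf(h)\qquad(\gamma\in H(\Q),\ k\in K).
\]
They are regarded as functions on $H(\Q)\backslash H(\A)$ through $\fbf(h_\infty h)=\rho_\lambda(h_\infty)^{-1}\fbf(h)$. The \emph{$p$-adic avatar} of $\fbf$ is $\fbf_p(h)=\rho_\lambda(h_p)^{-1}\fbf(h)$, for $h\in H(\A_f)$. The form $\fbf$ is \emph{$p$-integral} if $\fbf_p$ has values in $\M_\lambda(\Ocal)$, and \emph{$p$-primitive} if in addition $\overline{\fbf_p}\ne0$.
\end{definition}

In $G$ we use the elements
\[
\mathbf m(A)=\begin{pmatrix}A&0\\0&A^{-\mathrm t}\end{pmatrix},\quad
\mathbf n(B)=\begin{pmatrix}1&B\\0&1\end{pmatrix},\quad
\mathbf w=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\mathbf n^-(C)=\mathbf w^{-1}\mathbf n(-C)\mathbf w .
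\]
The group $\Gamma_0(2,N)$ consists of the $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G(\widehat\Z)$ with $B\equiv0\pmod 2$, $C\equiv0\pmod N$ and $\det D\equiv1\pmod4$. The metaplectic cover has standard splittings over this group and over $G(\Q)$.

We write $\Acal_{\rho_{\tau^\circ}}(\widetilde G,\Gamma_0(2,N),\chi)$ for the space of smooth genuine functions $F\colon G(\Q)\backslash\widetilde G(\A)\to\M_\tau(\C)$ that transform by $\chi(\det D)$ under $\Gamma_0(2,N)$ and have weight $\rho_{\tau^\circ}\otimes\det^{1/2}=\rho_\tau\otimes\det^{m/2}$ under the maximal compact subgroup at infinity. Such an $F$ gives a function on the Siegel upper half space,
\[
F^*(X+iAA^{\mathrm t})=(\det A)^{-m/2}\rho_\tau(A^{-\mathrm t})\,F(\mathbf n(X)\mathbf m(A))\qquad(A\in\GL_{2n}(\R),\ \det A>0).
\]

\begin{definition}
The form $F$ is \emph{holomorphic} if $F^*$ is. In that case write $F^*(Z)=\sum_Sa(S)e^{\pi i\Tr(SZ)}$. Then $F$ is \emph{$p$-integral} if every $a(S)$ lies in $\M_\tau(\Ocal)$, and \emph{$p$-primitive} if in addition some $\overline{a(S)}$ is non-zero.
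\end{definition}

\section{Theta lifts}\label{sec:theta}

This section is the usual computation with theta series; compare \cite[\S\S3--4]{Zhang}.

\subsection{A choice of Bruhat--Schwartz function}\label{sec:phi}
Let $\mathbf e=\prod_v\mathbf e_v$ be the character of $\Q\backslash\A$ with $\mathbf e_\infty(x)=e^{2\pi ix}$. The Weil representation $\omega$ of $H(\Q_v)\times\widetilde G(\Q_v)$ on $\mathcal S(W^+(\Q_v))$ satisfies $\omega(h)\phi(x)=\phi(h^{-1}x)$ and
\begin{equation}\label{weil}
\begin{aligned}
\omega(\mathbf m(A))\phi(x)&=\chi_v(\det A)\,|\det A|_v^{m/2}\,\phi(xA),\\
\omega(\mathbf n(B))\phi(x)&=\mathbf e_v\big(\tfrac12\Tr(S_xB)\big)\,\phi(x).
\end{aligned}
\end{equation}
Moreover $\omega(\mathbf w)$ is a constant times the Fourier transform for the pairing $\mathbf e_v(\Tr(x^{\mathrm t}Qy))$. Here $\chi_v$ is the discriminant character of $U$ times a quotient of Weil indices, and it depends only on the square class of its argument. We let $\chi_U^\circ$ be the product of the $\chi_\ell$ for $\ell\in\Sbb$. It is a character on the units congruent to $1$ modulo $4$.

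Define $\Omega=\prod_\ell\Omega_\ell$ by
\[
\Omega_\ell=\begin{pmatrix}\GL_{2n}(\Z_\ell)\\ \ell^{r_\ell}\mathrm M_{1,2n}(\Z_\ell)\end{pmatrix}\quad(\ell\in\Sbb),\qquad
\Omega_\ell=W^+(\Z_\ell)\quad(\ell\notin\Sbb).
\]
Then $K_\ell\,\Omega_\ell\,\GL_{2n}(\Z_\ell)=\Omega_\ell$. Let $\phi_\ell$ be the characteristic function of $\Omega_\ell$, and put\footnote{In \cite{Zhang} the Gaussian and the Fourier expansion are written with $2\pi$ in place of $\pi$. We use the normalization that matches \eqref{weil}. The coefficients $a(S)$ are the same.}
\[
\phi_\lambda(x)=e^{-\pi\Tr(S_{x_\infty})}\,\Delta_\lambda(x_\infty)\prod_\ell\phi_\ell(x_\ell).
\]
Give $H(\R)$ and $H(\widehat\Z)$ volume $1$. The theta lift of $\fbf\in\Acal_{\rho_\lambda}(H,K)$ is
\[
\Theta_{\phi_\lambda,\fbf}(g)=\int_{H(\Q)\backslash H(\A)}\ \sum_{x\in W^+(\Q)}\big(\omega(g)\phi_\lambda\big)(h^{-1}x)\,\fbf(h)\,dh .
\]

\begin{proposition}\label{automorphy}
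The lift $\Theta_{\phi_\lambda,\fbf}$ lies in $\Acal_{\rho_{\tau^\circ}}(\widetilde G,\Gamma_0(2,N),\chi_U^\circ)$ and is holomorphic. Its Fourier coefficients are
\begin{equation}\label{coef0}
a(S)=\int_{H(\Q)\backslash H(\A)}\ \sum_{\substack{x\in W^+(\Q)\cap h_f\Omega\\ S_x=S}}\Delta_\lambda(x)\,\fbf(h_f)\,dh ,
\end{equation}
and they vanish unless $S$ is positive definite.
\end{proposition}

\begin{proof}
The theta kernel is left invariant under $G(\Q)$ by \cite{Weil}, and genuine because $m$ is odd. By \cite[Chapter II]{KV}, the Gaussian times a pluri-harmonic polynomial satisfying \eqref{equiv} gives the weight $\rho_\tau\otimes\det^{m/2}$.

For $\ell\notin\Sbb$, the prime $\ell$ is odd and $U(\Z_\ell)$ is self-dual, so $G(\Z_\ell)$ fixes $\phi_\ell$. For $\ell\in\Sbb$, the $\ell$-component of an element of $\Gamma_0(2,N)$ factors as
\[
\mathbf n^-(CA^{-1})\,\mathbf m(A)\,\mathbf n(A^{-1}B),\qquad A\in\GL_{2n}(\Z_\ell).
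\]
The last factor fixes $\phi_\ell$, since $B$ is even. The middle one multiplies it by $\chi_\ell(\det A)$, which equals $\chi_\ell(\det D)$ because $\det A\det D\in1+N\Z_\ell$ is a square. Finally, $\phi_\ell$ is invariant under translation by $\ell^{r_\ell}W^+(\Z_\ell)$. Its Fourier transform is thus supported on $\ell^{-r_\ell}Q^{-1}W^+(\Z_\ell)$, where $\frac N2S_x$ is integral. So the first factor fixes $\phi_\ell$.

Evaluating the lift at $\mathbf n(X)\mathbf m(A)$ with \eqref{weil} and \eqref{equiv} gives $\Theta^*_{\phi_\lambda,\fbf}(Z)=\sum_Sa(S)e^{\pi i\Tr(SZ)}$, with $a(S)$ as in \eqref{coef0}. Each $x$ that occurs has rank $2n$, by the definition of $\Omega_2$, so $S_x$ is positive definite.
\end{proof}

\subsection{Fourier coefficients of theta lifts}
For a matrix $x\in W^+(\Q)$ or $W^+(\Q_\ell)$, define the \emph{normal vector} $\nu(x)$ by
\[
\langle\nu(x),u\rangle=\det(x,u)\qquad\text{for all }u .
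\]
It is orthogonal to the columns of $x$. Its $i$-th coordinate is $\pm\delta_i^{-1}$ times the minor of $x$ that omits row $i$. The definition and the Cauchy--Binet formula give
\begin{equation}\label{nu}
\nu(hx)=\det(h)\,h\nu(x)\quad(h\in H),\qquad\delta\,\langle\nu(x),\nu(x)\rangle=\det S_x .
\end{equation}
If $\det S_x\ne0$, the stabilizer of $x$ in $H$ is $\{1,s_x\}$, where $s_x$ is the reflection in $\nu(x)$.

For $z\in W^+(\Q)$ of rank $2n$ put
\[
\Ecal_z=\{h\in H(\A_f)\mid h^{-1}z\in\Omega\}.
\]
This set is stable under $s_z$ on the left and under $K$ on the right. For $h\in\Ecal_z$, the element $h^{-1}$ sends the basis $(z,\delta\nu(z))$ into $U(\widehat\Z)$. Hence $\Ecal_z$ is compact and $\Ecal_z/K$ is finite.

\begin{proposition}\label{fourier}
For $z\in W^+(\Q)$ of rank $2n$,
\[
a(S_z)=\frac1{2\,[H(\widehat\Z):K]}\sum_{h\in\Ecal_z/K}\Delta_\lambda(h_p^{-1}z)\,\fbf_p(h),
\]
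and the terms indexed by $h$ and $s_zh$ are equal.
\end{proposition}

\begin{proof}
By Witt's theorem, the rational $x$ with $S_x=S_z$ are the $\gamma^{-1}z$ with $\gamma\in H(\Q)$, each obtained twice. By \eqref{equiv},
\[
\Delta_\lambda(\gamma^{-1}z)\fbf(h)=\Delta_\lambda(z)\fbf(\gamma h),\qquad
\Delta_\lambda(z)\fbf(h)=\Delta_\lambda(h_p^{-1}z)\fbf_p(h)\qquad(h\in H(\A_f)).
\]
The first identity unfolds \eqref{coef0} to $\frac12\int_{\Ecal_z}\Delta_\lambda(z)\fbf(h)\,dh$, and the second gives the formula. For the last assertion take $\gamma=s_z$.
\end{proof}

\section{Sublattices of corank one}\label{sec:corank}

\subsection{The local count}

\begin{lemma}\label{local}
Let $x\in\Omega_\ell$ and $k\in H(\Q_\ell)$, and suppose that $x'=k^{-1}x$ also lies in $\Omega_\ell$.
\begin{enumerate}
\item If $\ell\in\Sbb$ or $\ell\nmid\det S_x$, then $k\in K_\ell$.
\item If $\ell\notin\Sbb$ and $\ord_\ell(\det S_x)=1$, then $k\in K_\ell\cup s_xK_\ell$, and $s_x\notin K_\ell$.
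\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the square matrix $\widehat x=(x,\delta_m\nu(x))$. Suppose $\ell\in\Sbb$. The maximal minors of $x$ that involve the last row are divisible by $\ell^{r_\ell}$, and the remaining one is a unit. By \eqref{rl}, the first $2n$ coordinates of $\delta_m\nu(x)$ lie in $\ell\Z_\ell$ and the last is a unit. So $\widehat x$ lies in $\GL_m(\Z_\ell)$, and its last row is congruent to $(0,\dots,0,*)$ modulo $\ell^{r_\ell}$. If instead $\ell\notin\Sbb$, then $\widehat x$ is integral with unit determinant $\delta_m\det S_x/\delta$. In both cases the same holds for $x'$. By \eqref{nu},
\[
k=\widehat x\,\diag(1,\dots,1,\pm1)\,\widehat{x'}{}^{-1}\in K_\ell .
\]

(2) Let $\Lambda=x\Z_\ell^{2n}\perp\Z_\ell\nu(x)$. Both summands are integral, and by \eqref{nu} both have determinant of valuation $1$. So $\Lambda^\#/\Lambda=\F_\ell\oplus\F_\ell$. On this plane $u\mapsto\ell\langle u,u\rangle$ induces a form $\alpha X^2+\beta Y^2$ with $\alpha\beta\ne0$, and $s_x$ acts by $(X,Y)\mapsto(X,-Y)$. There are at most two isotropic lines. The reflection fixes none of them, since $\ell$ is odd and the two axes are anisotropic.

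The lattice $kU(\Z_\ell)$ is self-dual. It contains $\Lambda$, because $x'$ and $\nu(x')$ are integral, and the index is $\ell$ by comparison of determinants. Hence it is the preimage in $\Lambda^\#$ of an isotropic line. The same is true of $U(\Z_\ell)$. Therefore $s_xU(\Z_\ell)\ne U(\Z_\ell)$, and $kU(\Z_\ell)$ is one of these two lattices.
\end{proof}

\subsection{The global construction}
We use the theorem of Dirichlet and Weber: \emph{a primitive positive definite integral binary quadratic form represents infinitely many primes} \cite[Theorem 9.12]{Cox}.

\begin{lemma}\label{global}
Let $L$ be a positive definite integral lattice of rank $m$ and determinant $\delta$. Let $D$ be a positive integer divisible by every prime factor of $2\delta$, and let $v_0\in L^\#$ satisfy $v_0\notin\ell L^\#$ for all $\ell\mid D$. Then there is a divisor $d$ of a power of $D$ with the following property. For infinitely many primes $q\nmid D$, there are a primitive vector $v\in L^\#$ and an integer $a$ prime to $D$ such that
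\[
\delta\langle v,v\rangle=dq,\qquad v\equiv av_0\pmod{DL^\#}.
\]
\end{lemma}

\begin{proof}
The form $\delta\langle\cdot,\cdot\rangle$ is integral on $L^\#$. Write $\delta\langle v_0,v_0\rangle=dc$, where $d$ divides a power of $D$ and $c$ is prime to $D$. Let $\ell$ be a prime factor of $c$. Then $\ell$ is odd and $L/\ell L$ is non-degenerate of dimension $2n+1$. The image of $L\cap v_0^\perp$ in it has dimension $2n>n$, so it contains an anisotropic vector. By the Chinese remainder theorem there is a non-zero $w\in L\cap v_0^\perp$ with $\langle w,w\rangle$ prime to $c$.

For integers $a,b$ and $v=av_0+b\,dD\,w$ we have
\[
\delta\langle v,v\rangle=d\,\big(c\,a^2+dD^2\delta\langle w,w\rangle\,b^2\big).
\]
The binary form in brackets is primitive and positive definite, so it represents infinitely many primes $q\nmid D$. For such a representation, $a$ is prime to $D$. If $v\in\ell L^\#$ for a prime $\ell$, then $\ell^2\mid dq$, so $\ell\mid D$. This contradicts $v\equiv av_0$. Thus $v$ is primitive.
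\end{proof}

\begin{theorem}\label{isolation}
Suppose $p\notin\Sbb$. Let $h\in H(\A_f)$, and let $Y\subset U(\F_p)$ be a non-degenerate hyperplane. There is an integer $d\geq 1$ such that, for infinitely many primes $q$, some $z\in W^+(\Q)$ has the following properties:
\[
\det S_z=dq,\qquad\Ecal_z=hK\sqcup s_zhK,
\]
and the columns of $h_p^{-1}z$ reduce to a basis of $Y$.
\end{theorem}

\begin{proof}
Let $L=U(\Q)\cap hU(\widehat\Z)$. Since $\det h_\ell=\pm1$ for all $\ell$, the matrix formed by a basis of $L$ has determinant $\pm1$. So $L$ is an integral lattice of determinant $\delta$.

Put $D=p\prod_{\ell\in\Sbb}\ell^{r_\ell}$. As $L^\#=\mathrm{Hom}(L,\Z)$, the Chinese remainder theorem gives $v_0\in L^\#$ such that the linear form $u\mapsto\langle v_0,h_\ell u\rangle$ on $U(\Z_\ell)$
\begin{itemize}
\item is congruent to the last coordinate modulo $\ell^{r_\ell}$, for $\ell\in\Sbb$;
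\item reduces to an equation of $Y$, for $\ell=p$.
\end{itemize}
Take $d$, $q$ and $v$ from Lemma \ref{global}, and let the columns of $z$ be a basis of $L\cap v^\perp$. Both $\langle v,\cdot\rangle$ and $\det(z,\cdot)$ map $L$ onto $\Z$, and they have the same kernel. Hence $\nu(z)=\pm v$, and $\det S_z=dq$ by \eqref{nu}.

For every $\ell$, the matrix $x_\ell=h_\ell^{-1}z$ is integral and has rank $2n$ modulo $\ell$. Its columns are killed by $\langle v,h_\ell\,\cdot\,\rangle$. For $\ell\in\Sbb$, the congruence on $v$ therefore shows that the last row of $x_\ell$ is divisible by $\ell^{r_\ell}$, so $x_\ell\in\Omega_\ell$. Thus $h\in\Ecal_z$. For $\ell=p$, it shows that the columns of $x_p$ reduce to a basis of $Y$. Since $Y$ is non-degenerate, $p\nmid\det S_z$.

Consequently $q$ is the only prime outside $\Sbb$ that divides $\det S_z$, and it divides it once. Now $hk$ lies in $\Ecal_z$ exactly when $k_\ell^{-1}x_\ell\in\Omega_\ell$ for all $\ell$. By Lemma \ref{local}, $\Ecal_z/K$ has at most two elements. It contains $hK$ and $s_zhK$, and these are distinct because $h_q^{-1}s_zh_q=s_{x_q}\notin K_q$.
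\end{proof}

\section{Non-vanishing modulo $p$ of theta lifts}\label{sec:modp}

In this section we assume (C2) and (C3).

\begin{theorem}\label{integral}
If $\fbf$ is $p$-integral, then so is $\Theta_{\phi_\lambda,\fbf}$.
\end{theorem}

\begin{proof}
By \eqref{coef0}, only the coefficients in Proposition \ref{fourier} can be non-zero. There $h_p^{-1}z\in W^+(\Z_p)$, so each term lies in $\M_\tau(\Ocal)$ by \eqref{deltaint}. The denominator is prime to $p$.
\end{proof}

For primitivity we must choose the hyperplane $Y$. The following lemma does this. It is trivial for $\lambda=0$, and its first step is a standard consequence of the irreducibility of the Steinberg module.

\begin{lemma}\label{hyperplane}
Let $P$ be a non-zero polynomial of type $\tau$ on $W^+(\kappa)$. Then $P(x)\ne0$ for some $x\in W^+(\F_p)$ whose columns lie in a non-degenerate hyperplane of $U(\F_p)$.
\end{lemma}

\begin{proof}
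\emph{Step 1: $P(x)\neq0$ for some $x\in W^+(\F_p)$ of rank $2n$.} Let $\mathrm{St}$ be the space of regular functions $F$ on $\SL_m$ over $\kappa$ with
\[
F(gb)=F(g)\prod_ib_{ii}^{(p-1)(m-i)}\qquad\text{for all upper triangular }b .
\]
Under left translation this is the Steinberg module. It is irreducible \cite[II.3.18--3.19]{Jantzen}, and it remains irreducible under $\SL_m(\F_p)$ \cite[\S\S7--8]{Steinberg}. Let $D_i$ be the leading principal minor of size $i$. The elements of $\mathrm{St}$ that vanish on $\SL_m(\F_p)$ form an $\SL_m(\F_p)$-submodule. It does not contain $(D_1\cdots D_{2n})^{p-1}$, so it is zero.

Put $\tau_m=0$. By \eqref{tau} and (C2) we have $0\le\tau_i-\tau_{i+1}\le p-1$ for $1\le i\le2n$. Regard $P$ as a function on $\SL_m$ through the first $2n$ columns. Then
\[
P\cdot\prod_{i=1}^{2n}D_i^{\,p-1-(\tau_i-\tau_{i+1})}
\]
is a non-zero element of $\mathrm{St}$. Hence $P$ does not vanish identically on $\SL_m(\F_p)$.

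\emph{Step 2: moving the last $n$ columns.} Let $X$ be the span of the first $n$ columns of $x$. The space $X^\perp$ has dimension $n+1$, so it is not totally isotropic. It therefore has a basis $v_0,\dots,v_n$ of anisotropic vectors: take an orthogonal basis with $v_0$ anisotropic, and add $v_0$ to its isotropic members. Choose $w_0,\dots,w_n\in U(\F_p)$ with $\langle w_i,v_j\rangle=1$ for $i=j$ and $0$ otherwise. These vectors give a basis of $U(\F_p)/X$.

For $i>n$ we have $\tau_i\in\{0,1\}$. So $P$ is constant or linear in the $i$-th column, and it is unchanged when a combination of the first $n$ columns is added to that column. We can therefore replace the last $n$ columns, one at a time, by vectors among $w_0,\dots,w_n$ while keeping $P(x)\ne0$. Some $w_j$ is not used. Then all the columns lie in the non-degenerate hyperplane $v_j^\perp$.
\end{proof}

\begin{theorem}\label{primitive}
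If $\fbf$ is $p$-primitive, there is an integer $d\geq1$ such that, for infinitely many primes $q$, we have $\overline{a(S)}\ne0$ for some $S$ of determinant $dq$. In particular $\Theta_{\phi_\lambda,\fbf}$ is $p$-primitive.
\end{theorem}

\begin{proof}
We first check that $p\notin\Sbb$. Since $p\nmid2\delta$, the map $H(\Z_p)\to H(\F_p)$ is onto. If $p$ were in $\Sbb$, the image of $K_p$ would lie in a subgroup $\mathrm O_{2n}(\F_p)\times\{\pm1\}$. This subgroup has index $p^n(p^n\pm1)/2$, which contradicts (C3).

Choose $h\in H(\A_f)$ with $P=\overline{\fbf_p(h)}\ne0$. Lemma \ref{hyperplane} gives a non-degenerate hyperplane $Y$ and a matrix $x$, with columns in $Y$, such that $P(x)\ne0$. Let $z$ be any of the matrices that Theorem \ref{isolation} attaches to $h$ and $Y$. By Proposition \ref{fourier},
\begin{equation}\label{oneterm}
[H(\widehat\Z):K]\cdot a(S_z)=\Delta_\lambda(h_p^{-1}z)\,\fbf_p(h).
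\end{equation}
The columns of $\overline{h_p^{-1}z}$ are a basis of $Y$, so $x=\overline{h_p^{-1}z}\cdot y$ for some $y\in\mathrm M_{2n}(\F_p)$. The reduction of the right side of \eqref{oneterm} is a polynomial on $\mathrm M_{2n}(\kappa)$, and its value at $y$ is $P(x)\ne0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}\label{otherlattices}
The identity \eqref{oneterm} does not depend on the lattices in $\M_\lambda$ and $\M_\tau$. Suppose they are replaced by any lattices, stable under $H(\Z_p)$ and $\GL_{2n}(\Z_p)$ respectively, with the two properties used in \cite{Zhang}:
\begin{itemize}
\item the entries of $\Delta_\lambda$ are polynomials over $\Ocal$;
\item $\overline{\Delta_\lambda(\mathbf z)}\ne0$, where the columns of $\mathbf z$ are a basis of $\Z^{2n}\times\{0\}$.
\end{itemize}
Theorem \ref{integral} then holds with the same proof. Suppose also, as in \cite[Theorem 7.8]{Zhang}, that the values of $\overline{\fbf_p}$ span $\M_\lambda(\kappa)$. This is automatic for $p$-primitive $\fbf$ if $\M_\lambda(\kappa)$ is irreducible under $H(\Z_p)$. Then $\Delta_\lambda(\mathbf z)\fbf_p(h)$ is non-zero modulo $\Pfr$ for some $h$. Take $Y=\F_p^{2n}\times\{0\}$, so that $h_p^{-1}z\equiv\mathbf zg\pmod p$ with $g\in\GL_{2n}(\Z_p)$. Now \eqref{equiv} and \eqref{oneterm} give $\overline{a(S_z)}\ne0$. In this setting Lemma \ref{hyperplane} is not needed at all.
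\end{remark}

\appendix

\section{Cuspidality and level}\label{app}

We justify the two corrections made in Theorem \ref{main}(1). Take $Q=1_m$, $\Sbb=\{2\}$ and $\lambda=(4,0,\dots,0)$, and write $K(r)$ for the level with $r_2=r$. Then (C2) and (C3) hold for large $p$. Condition (C1) of \cite{Zhang} holds, and so does (C4) when $n\ge2$. The polynomial
\[
P(x)=(m+2)\sum_ix_{i1}^4-3\Big(\sum_ix_{i1}^2\Big)^2
\]
lies in $\M_\lambda(\Ocal)$ and is fixed by the group $H(\Z)$ of signed permutation matrices. So each $h\in H(\widehat\Z)$ defines a $p$-integral form $\fbf^{h}$ of level $K(r)$, supported on $H(\Q)hK(r)$, by $\fbf^{h}(\gamma hk)=\rho_\lambda(\gamma)P$.

\begin{proposition}\label{notcusp}
The lift $\Theta_{\phi_\lambda,\fbf^{1}}$ is not cuspidal.
\end{proposition}

\begin{proof}
The lift is a positive multiple of $g\mapsto\sum_x(\omega(g)\phi_\lambda)(x)P$. Some element of $\widetilde G(\Q_2)$ acts, up to a constant, as the Fourier transform in the last $2n-1$ columns. Let $\phi_2'$ be this transform of $\phi_2$, and translate the lift by that element. The Fourier coefficient of the translate at the singular matrix $\diag(1,0,\dots,0)$, evaluated at $y=1$, is a non-zero multiple of
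\[
\sum_{u\in U(\Z[1/2]),\ \langle u,u\rangle=1}\phi_2'(u,0,\dots,0)\,P(u,0,\dots,0).
\]
Here $\phi_2'(u,0,\dots,0)$ is the volume of $\{x'\mid(u,x')\in\Omega_2\}$. It is non-negative, and it is positive for the first basis vector. It vanishes unless $u$ is integral, that is, a basis vector up to sign. At those points $P=m-1$, so the sum is positive. But the singular Fourier coefficients of every translate of a cusp form are zero.
\end{proof}

\begin{remark}
A different Bruhat--Schwartz function would not help. By the results of M\oe glin \cite{Moeglin}, extended to odd orthogonal groups by Jiang and Soudry \cite{JS}, the lifts to $\widetilde G(\A)$ of an irreducible automorphic representation of $H(\A)$ are either all cuspidal or all orthogonal to the cusp forms. By Proposition \ref{notcusp}, the second case holds for some irreducible component of $\fbf^{1}$. That component has no non-zero cuspidal lift.
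\end{remark}

\begin{proposition}
Let $Q=\diag(1,\dots,1,4^j)$, $\Sbb=\{2\}$ and $r_2=2$, with $\lambda$ as above. If $j$ is large, no Bruhat--Schwartz function lifts every $p$-primitive form of weight $\lambda$ and level $K$ to a non-zero holomorphic element of $\Acal_{\rho_{\tau^\circ}}(\widetilde G,\Gamma_0(2,N_\Sbb),\chi_U^\circ)$.
\end{proposition}

\begin{proof}
Every non-zero form has a $p$-primitive multiple, so such a lift would be injective. Here $N_\Sbb=16$, and the space of holomorphic forms in question is finite-dimensional and independent of $j$.

The matrix $\diag(1,\dots,1,2^j)$ is a rational isometry from $Q$ to $1_m$. It carries $\Omega_2$ to the corresponding set with $r_2=j+2$. By Lemma \ref{local}(1), $K_2$ is the full stabilizer of $\Omega_2$, so the isometry identifies $K$ with $K(j+2)$. The forms $\fbf^{h}$ then show that the source of the lift has dimension at least
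\[
[H(\widehat\Z):K(j+2)]\,/\,\#H(\Z),
\]
where $H$ is the group of $1_m$. This tends to infinity with $j$, because the intersection of the decreasing groups $K(r)$ is not open.
\end{proof}

\end{document}
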